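# A pigeonhole proof that a rim-finite plane Peano continuum need not be an IFS-attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh and Nowak proved that there is a rim-finite plane Peano continuum homeomorphic to no attractor of an iterated function system. Their proof rests on the Banakh–Tuncali theory of S-dimension. We prove the theorem, for the same continuum, from the pigeonhole principle and the triangle inequality. The argument also works for any prescribed nonlinear rate of contraction.

## 1. Introduction

A compact metric space $X$ is an *IFS-attractor* if $X=f_1(X)\cup\dots\cup f_n(X)$ for some maps $f_i:X\to X$ with Lipschitz constants less than $1$. A *Peano continuum* is a compact, connected, locally connected metrizable space, or equivalently a Hausdorff continuous image of $[0,1]$. A space is *rim-finite* if it has a base of open sets with finite boundaries. A rim-finite continuum has dimension at most $1$.

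**Theorem 1** (Banakh–Nowak [1]). *There is a rim-finite plane Peano continuum homeomorphic to no IFS-attractor.*

### Previous work

Hata [3] showed that connected IFS-attractors are Peano continua, and asked about the converse in finite dimension. Kwieciński [5] found a plane Peano continuum that is not an attractor in its Euclidean metric. Theorem 1 excludes every compatible metric.

The simplest proof known to me is the original one. The later papers [4, 6, 7] quote the result without reproving it. That proof has three steps.

1. Introduce the S-dimension, which is an infimum over all compatible metrics of a growth exponent of connected covering numbers. Prove that it is finite for connected attractors.
2. Identify a certain plane continuum with one of the "shark teeth" spaces of Banakh and Tuncali [2].
3. Invoke [2, Theorem 7.3(6)] to conclude that this space has infinite S-dimension.

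The main difficulty is to control all compatible metrics, and it lies in the theorem cited in step 3.

### What is new

We replace these three steps by one observation. *If two points are joined by more teeth than there are sets in a cover by connected sets, then the points are at most two sets apart.* In an attractor, this forces the two ends of the base of the shark teeth to be at distance zero.

The resulting proof uses no dimension function, no second model of the space and no result from the papers above. It also verifies rim-finiteness and local connectedness, which [1] leaves to the reader. Sections 2 and 3 contain the entire proof. Section 4 derives an extension to nonlinear contractions that I have not seen stated elsewhere.

The space itself comes from [1, 2]. Covering an attractor by its iterated images is standard, and is used in [1, 3]. I know [2] only through papers that cite it, and I claim no priority for the general idea that many teeth force large covers. The contribution is the direct argument.

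## 2. The space

Let $(n_k)_{k\ge1}$ be a nondecreasing, unbounded sequence of nonnegative integers, and let $N_m$ be the number of indices $k$ with $n_k=m$. The $k$-th *row* $R_k$ is the graph of the zigzag function

$$g_k(t)=\tfrac1k\operatorname{dist}\bigl(t,\,2^{-n_k}\mathbb Z\bigr),\qquad 0\le t\le1 .$$

Let $I$ be the segment from $a=(0,0)$ to $b=(1,0)$, and put

$$M=I\cup R_1\cup R_2\cup\cdots\subset\mathbb R^2 .$$

**$M$ is a continuum.** Since $0\le g_k\le 1/k$, only finitely many rows reach any given positive height. Hence the union of $I$ with any family of rows is compact. Every row is an arc containing $a$, so $M$ is connected.

**$M$ is rim-finite.** A horizontal line of nonzero height meets finitely many rows, each in a finite set. A vertical line with dyadic rational abscissa $t$ also meets $M$ in a finite set, because $g_k(t)=0$ for all large $k$. The open rectangles bounded by such lines give the required base.

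**$M$ is locally connected.** This is true of every rim-finite continuum, for the following classical reason. Let $U\ne M$ be an open neighbourhood of $x$ with finite boundary. As $M$ is connected, every nonempty relatively clopen subset of $\overline U$ meets $\partial U$. So there is a partition of $\overline U$ into a largest possible finite number of such subsets, and its parts are connected. The part containing $x$ is a connected neighbourhood of $x$ inside $\overline U$.

**Teeth.** The points $(i2^{-m},0)$, for $0\le i\le 2^m$, are the *nodes of level $m$*. They cut each row $R_k$ with $n_k=m$ into $2^m$ closed arcs, called *teeth*. Thus consecutive nodes $p,q$ of level $m$ are joined by $N_m$ teeth. For such a tooth $T$, write $T^\circ=T\setminus\{p,q\}$. We need one fact:

$$\text{the sets }T^\circ\text{ are pairwise disjoint and open in }M. \tag{$*$}$$

Indeed, for $l>k$ we have $2^{-n_k}\mathbb Z\subset 2^{-n_l}\mathbb Z$, so $g_l\le\frac kl g_k$. Therefore distinct rows meet only on $I$. The set $R_k\setminus I$ is then open in $M$, since its complement is the compact union of $I$ and the other rows. Each $T^\circ$ is the intersection of such a set with an open vertical strip.

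## 3. The proof

**Lemma.** *Let $d$ be any metric inducing the topology of $M$. If $M$ is covered by fewer than $N_m$ nonempty connected sets of $d$-diameter at most $\delta$, then $d(a,b)\le 2^{m+1}\delta$.*

*Proof.* Call the covering sets *pieces*, and let $p,q$ be consecutive nodes of level $m$. There are more teeth from $p$ to $q$ than there are pieces. By $(*)$ and the pigeonhole principle, for one of these teeth $T$ no piece is contained in $T^\circ$.

Every piece $C$ that meets $T$ contains $p$ or $q$. Otherwise $C\cap T=C\cap T^\circ$ would be nonempty, closed and open in $C$, giving $C\subset T^\circ$.

So the closed $\delta$-balls about $p$ and $q$ cover $T$. Since $T$ is connected, these balls intersect, and $d(p,q)\le2\delta$. Now sum over the $2^m$ pairs of consecutive nodes. ∎

*Proof of Theorem 1.* As in [1], take $n_k=\lfloor\log_2\log_2(k+1)\rfloor$. Then $N_m=2^{2^{m+1}}-2^{2^m}\ge 2^{2^m}$.

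Suppose that $M$ is homeomorphic to an IFS-attractor. Then $M=f_1(M)\cup\dots\cup f_n(M)$, where the $f_i$ are $\lambda$-Lipschitz for some $\lambda\in(0,1)$ and some compatible metric $d$. Scale $d$ so that $M$ has diameter $1$.

The images of $M$ under the $n^{m^2}$ compositions of length $m^2$ of these maps cover $M$. They are connected and have diameter at most $\lambda^{m^2}$. For all large $m$ we have $n^{m^2}<2^{2^m}$, so the Lemma gives

$$d(a,b)\le 2^{m+1}\lambda^{m^2}.$$

The right side tends to $0$ as $m\to\infty$, which contradicts $a\ne b$. ∎

## 4. Two further consequences

Neither consequence is needed for Theorem 1.

### Nonlinear contractions

A *comparison function* is a nondecreasing map $\varphi:[0,\infty)\to[0,\infty)$ whose iterates satisfy $\varphi^j(t)\to0$ for every $t$. A map $f$ is a *$\varphi$-contraction*, in the sense of Matkowski, if $d(f(x),f(y))\le\varphi(d(x,y))$ for all $x,y$. Such a map is continuous, because necessarily $\varphi(t)<t$ for $t>0$.

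**Theorem 2.** *For every comparison function $\varphi$ there is a rim-finite plane Peano continuum $M$ with the following property. In no compatible metric is $M$ the union of its images under finitely many $\varphi$-contractions $M\to M$.*

*Proof.* For each $m\ge1$ choose $j_m\ge 1$ with $\varphi^{j_m}(m)\le3^{-m}$. Build $M$ from the nondecreasing sequence in which each $m\ge1$ occurs $N_m=m^{j_m}+1$ times.

Suppose that the images of $n$ such contractions cover $(M,d)$, and let $m\ge\max\{n,\operatorname{diam}_d M\}$. The compositions of length $j_m$ give a cover by at most $n^{j_m}<N_m$ connected sets, each of diameter at most $\varphi^{j_m}(m)\le3^{-m}$. By the Lemma, $d(a,b)\le2(2/3)^m$ for all large $m$, a contradiction. ∎

The space here depends on $\varphi$, and some prescribed rate of contraction is essential. Each space of Section 2 contains a free arc, so by [6, Proposition 2.8] it is a *topological fractal*. This means that it is covered by its images under finitely many continuous self-maps whose long compositions have uniformly small images. Thus Theorem 2 does not decide Hata's conjecture that every Peano continuum is a topological fractal, which [8] lists as open.

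### The S-dimension

The Lemma also recovers the fact that [1] imports from [2]. Let $M$ be the space in the proof of Theorem 1, with any compatible metric $d$. Let $S_\varepsilon$ be the least number of connected sets of diameter less than $\varepsilon$ that cover $M$.

For $\varepsilon_m=2^{-m-2}d(a,b)$, the Lemma gives $S_{\varepsilon_m}\ge 2^{2^m}$. Hence $\log S_{\varepsilon_m}/\log(1/\varepsilon_m)\to\infty$. As $d$ was arbitrary, $M$ has infinite S-dimension.
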